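\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\db}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Spatially periodic instantons: a direct inversion of the Nahm transform}
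\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Charbonneau and Hurtubise identifying instantons on $\R\times T^3$, singular monopoles on the dual torus, and four kinds of holomorphic data. The Nahm transform is inverted directly, by one linear argument that serves for both directions. The Kobayashi--Hitchin correspondence on the cylinder, on which the original proof rests, comes out as a consequence.
\end{abstract}

\section{Introduction}\label{sec:intro}

Charbonneau and Hurtubise \cite[Theorem 5.2]{CH} proved that the Nahm transform is a bijection from instantons on $\R\times T^3$ with generic limits to monopoles with simple Dirac singularities, and that both are classified by holomorphic data. We prove their theorem by a shorter route.

\textbf{The Nahm transform.} On a four-torus, applying the Green's operator to the harmonic spinors of an instanton produces harmonic spinors of its transform. This is the reciprocity of Corrigan--Goddard \cite{CG}, worked out for tori by Schenk \cite{Sch} and Braam--van Baal \cite{BvB}. It embeds a bundle in its double transform, and an index computation shows that the embedding is onto. Cherkis--Kapustin \cite{CK} adapted the method to periodic monopoles, and Li \cite{Li} to bounded domains in $\R^4$. For $\R\times T^3$, the passage from instantons to monopoles was studied by van Baal \cite{vB}, by Charbonneau \cite{Ch} in rank two, and by Yoshino \cite{Y1} in general. We follow Yoshino in recognizing Dirac singularities through the criterion of \cite{MY}.

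\textbf{The Kobayashi--Hitchin correspondence.} In \cite{CH}, bijectivity is reached through complex geometry. The instanton is extended over a compactification by weighted Cauchy estimates, and stable bundles are turned into instantons by a heat flow on the cylinder. The Nahm and Fourier--Mukai transforms are then compared, using a families index and the asymptotics of \cite{Ch}.

We need none of these analytic steps. Instead we unfold instantons and monopoles alike onto $\R^4$. Two elementary inequalities (Lemma \ref{lem:gap}) show that the Green's function there is square integrable at infinity, which removes the boundary terms from the classical reciprocity formulae. The same inequalities reduce surjectivity to a Liouville theorem. The boundary data are matched afterwards, by a cohomology computation on the compact dual torus.

We quote five results, each stated where it is used: the decay of instantons on a cylinder, the Atiyah--Patodi--Singer formula, the local structure of a Dirac singularity, Mukai's inversion theorem, and the classification of singular monopoles in \cite{CH0}. The last is also an input to \cite{CH}, and here it plays no part in the bijectivity of the Nahm transform.

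\textbf{The data.} Let $T$ be a flat two-torus, and set
\[X=\R\times S^1\times T=\R\times\R^3/\Gamma,\qquad Y=S^1\times T^*=\R^3/\Gamma^*,\]
where $\Gamma^*=\{\xi\mid\xi\cdot\Gamma\subset2\pi\Z\}$. The coordinates are $(s,\mu,w)$ on $X$ and $(\theta,t)$ on $Y$, with $\mu\in\R/2\pi\Z$, $\theta\in\R/\Z$, and $w,t$ complex. The function $z=e^{-s-i\mu}$ embeds $X$ in $\PP^1\times T$. A point $p\in Y$ defines the flat line bundle $L_p$ with connection $d+ip\cdot dx$; likewise $t\in T^*$ defines $L_t$ on $T$.

Fix $n,k\geq1$, a set of $2n$ distinct points $t_i^\pm\in T^*$, and non-integral real numbers $\theta_i^\pm$, for $1\le i\le n$. Put $p_i^\pm=(\theta_i^\pm,t_i^\pm)$. The theorem concerns the diagram
\begin{equation}\label{diagram}
\begin{array}{ccccccc}
(F,\nabla,\phi)&\multicolumn{5}{c}{\xleftarrow{\hspace{2.2cm}}\ \text{Nahm}\ \xrightarrow{\hspace{2.2cm}}}&(E,\nabla)\\[2pt]
\big\downarrow&&&&&&\big\downarrow\\
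(\fF,\rho)&\xrightarrow{\text{Hecke}}&(\cF,\rho)&\xrightarrow{\text{spectral}}&(C,\cK)&\xrightarrow{\text{Fourier--Mukai}}&\cE
\end{array}
\end{equation}
whose entries are as follows.
\begin{enumerate}
\item[(I)] $E$ carries an anti-self-dual (ASD) $\mathrm U(n)$ connection on $X$, of finite energy and charge $k$, with limits $\bigoplus_iL_{p_i^\pm}$ at $s=\pm\infty$.
\item[(II)] $F$ is a $\mathrm U(k)$ monopole on $Y\setminus\{p_i^\pm\}$, without flat factors, with Dirac singularities of weights $(\pm1,0,\dots,0)$ at $p_i^\pm$.
\item[(III)] $(\fF,\rho)$ is a rank $k$ bundle on $T^*$ with a meromorphic automorphism having simple zeros at the $t_i^+$ and simple poles at the $t_i^-$. Its stability is measured with $\widetilde\theta_i^\pm=\theta_i^\pm-\lfloor\theta_i^\pm\rfloor$.
\item[(IV)] $(\cF,\rho)$ is a pair of the same kind, with stability measured with $\widehat\theta_i^+=\theta_i^++1$ and $\widehat\theta_i^-=\theta_i^-$.
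\item[(V)] $\cK$ is a sheaf of pure dimension one on $\PP^1\times T^*$. Its support $C$ has degree $k$ over $T^*$, and its restrictions to $z=0$ and $z=\infty$ are $\bigoplus_i\C_{t_i^+}$ and $\bigoplus_i\C_{t_i^-}$. Stability is measured with $\widehat\theta$.
\item[(VI)] $\cE$ is a rank $n$ bundle on $\PP^1\times T$ with $c_2=k$, restricting to $\bigoplus_iL_{t_i^+}$ at $z=0$ and to $\bigoplus_iL_{t_i^-}$ at $z=\infty$. Stability is measured with $\theta$.
\end{enumerate}
Theorem \ref{thm:main} says that the diagram commutes and that its arrows are bijections, with irreducible solutions corresponding to stable data and reducible ones to direct sums. For the reducible case we make two conventions explicit. Semistability in the statement of \cite{CH} is read as polystability. Summands without singularities are excluded, as they must be: adding a flat line to a monopole keeps its singularities, but by Theorem \ref{thm:involution} the result is not a Nahm transform.

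Section \ref{sec:left} collects what is known about the left side of \eqref{diagram}. Section \ref{sec:top} inverts the Nahm transform. Section \ref{sec:bottom} treats the bottom row. Section \ref{sec:right} matches the boundary data, identifies the right side, and concludes.

\section{The left arrow: monopoles and their monodromy}\label{sec:left}

Let $W\subset Y$ be finite and let $R$ be the distance to $W$. A \emph{monopole} is a Hermitian bundle $F$ on $Y\setminus W$, with a unitary connection $\nabla$ of curvature $\Omega$ and a skew-Hermitian endomorphism $\phi$, such that
\[\Omega=*\nabla\phi,\qquad|\phi|=O(R^{-1}).\]
We identify monopoles that are isomorphic off a finite set. Setting $\nabla_0=\partial_0+\phi$ gives a translation invariant ASD connection on $\R\times Y$. With the complex coordinates $\xi_0+i\theta$ and $t$, its Dolbeault operator on invariant sections is
\begin{equation}\label{dbar}
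\db u=(\nabla_\theta-i\phi)u\;\db\theta+\nabla_{\bar t}u\;\db\bar t .
\end{equation}
Transport along the $\theta$-lines by $\nabla_\theta-i\phi$ is therefore holomorphic in $t$.

Centre the coordinates at $p\in W$ and consider the Hopf map $(\theta,t)=(|u_1|^2-|u_2|^2,\,2u_1u_2)$. Reading $\theta$ and $t$ as functions on $\C^2$ \emph{lifts} the bundle $F$, its $(0,j)$-forms and the operator \eqref{dbar} to $S^1$-invariant objects on a punctured ball. The lift is due to Kronheimer \cite{Kr}.

\begin{theorem}[{\cite[Theorem 4.5 and Section 5]{MY}, \cite[Section 2]{CH0}}]\label{thm:local}
The lift of $F$ extends over the origin as a smooth equivariant Hermitian holomorphic bundle. The singularity is of Dirac type: for some integers $m_j$, its weights,
\[\phi=\tfrac{i}{2R}\diag(m_j)+O(1),\qquad\nabla(R\phi)=O(1).\]
Transport past $p$ has the form $b\diag(t^{m_j})\,b'$, with $b,b'$ holomorphic and invertible.
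\end{theorem}

In dimension at least three, a point can be cut out by functions $\chi$ with $\|d\chi\|_{L^2}\to0$. So a first order linear equation between $L^2$ sections that holds off a point holds across it. We use this fact freely.

\begin{lemma}\label{lem:lift}
The $L^2$ forms $\alpha$ of type $(0,1)$ on $Y\setminus W$ with $\db\alpha=\db^*\alpha=0$ have smooth lifts. They form a finite dimensional space.
\end{lemma}

\begin{proof}
On $\C^2$ the forms $\db\theta$ and $\db\bar t$ are still orthogonal, and their squared lengths are multiplied by $4R$. The volume of $\C^2$ pushes down to a constant times $R^{-1}d\mathrm{vol}_Y$. Lifting therefore multiplies the $L^2$ norm of $(0,1)$-forms by a constant, and so preserves both equations. They hold across the origin, so the lift is smooth. Interior elliptic estimates now make the unit ball of solutions compact.
\end{proof}

A \emph{pair} is a bundle on $T^*$ with an automorphism $\rho$, defined off the $t_i^\pm$, which near $t_i^\pm$ has the form $b\diag((t-t_i^\pm)^{\pm1},1,\dots,1)\,b'$. For a $\rho$-invariant subbundle $\cF'$, let $I^+$ and $I^-$ index the zeros and poles of $\det(\rho|_{\cF'})$. Given real numbers $a=(a_i^\pm)$, set
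\[a(I)=\sum_{i\in I^+}a_i^+-\sum_{i\in I^-}a_i^-,\qquad\delta_a(\cF')=\deg\cF'-a(I).\]
Here and below, an object is \emph{$a$-stable} if $\delta_a$ vanishes on it and is negative on its proper nonzero subobjects. For a monopole, let $\fF=F|_{\theta=0}$ and let $\rho$ be the transport around the circle.

\begin{theorem}[{\cite[Theorem 4.1]{CH0}; see also \cite{Mo}}]\label{thm:KH}
The map $F\mapsto(\fF,\rho)$ is a bijection from the irreducible monopoles in \textup{(II)} to the $\widetilde\theta$-stable pairs of rank $k$.
\end{theorem}

\section{The top arrow: the Nahm transform is an involution}\label{sec:top}

In this section the limits and weights are arbitrary, and $\Gamma$ may be any lattice.

\subsection{From $E$ to $\widehat E$: definitions and estimates}

An \emph{instanton} is a unitary ASD connection on $X$ with $|\Omega|=O(s^{-2})$. It has finite energy, and its charge is $\frac1{8\pi^2}\int\tr\Omega\wedge\Omega$. In a temporal gauge it converges at each end, at the rate $O(|s|^{-1})$, to a sum of flat lines $L_p$. We call these $p$ its \emph{limit points}, and write $R$ for the distance to them in $Y$. A finite energy ASD connection whose limit at each end is a sum of distinct flat lines has exponentially decaying curvature \cite{MMR,Do}; this is also the starting point of \cite{CH}. So the connections in (I) are instantons.

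We treat both kinds of solution at once. Let $E$ be an instanton on $M=X$ or a monopole on $M=Y$, and let $M^*$ be the other space. Write $M=\R^4/\Lambda$ and $M^*=\R^4/\Lambda^*$, the two groups being $0\times\Gamma$ and $\R\times\Gamma^*$. Then $E$ is a $\Lambda$-invariant ASD bundle on $\R^4\setminus Z$, where $Z$ is empty or a union of lines. In this section $x$ is the variable of $M$ and $\xi$ is that of $M^*$. On $M$ or on $\R^4$, the Sobolev space $H^1$ is the completion of the smooth sections with compact support off $Z$.

Represent $x\in\R^4$ by the matrix
\[\bx=\sum_ax_ae_a=\begin{pmatrix}x_0+ix_1&-x_2+ix_3\\x_2+ix_3&x_0-ix_1\end{pmatrix},\]
and write $\bar\bx$ and $\bar e_a$ for the adjoints. Put
\[\nabla^\xi=\nabla-i\xi\cdot dx,\qquad D_\xi=\sum_ae_a\nabla^\xi_a,\qquad\Delta_\xi=(\nabla^\xi)^*\nabla^\xi.\]
Anti-self-duality says that $D_\xi^*D_\xi=\Delta_\xi$. Up to constants, $D_\xi$ is the twisted operator $\db+\db^*$ from even forms to $(0,1)$-forms.

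A \emph{flat factor} is a line spanned by a $\nabla^\xi$-parallel section on $M$, for some $\xi$. It splits off orthogonally. Let $\gamma(\xi)$ be the infimum of $\|\nabla^\xi u\|/\|u\|$ over $H^1(M)$, and let $B_L\subset\R^4$ be the ball of radius $L\ge1$ about a fixed centre.

\begin{lemma}\label{lem:gap}
Suppose that $E$ has no flat factor.
\begin{enumerate}
\item[(a)] For an instanton $\gamma\ge cR$, and for a monopole $\gamma\ge c(1+|\xi_0|)$, with $c>0$. In both cases $\gamma^{-1}\in L^2(M^*)$.
\item[(b)] Uniformly in $\xi$, each $u\in H^1(M)$ satisfies $\|u\|_{L^2(B_L)}\le CL^{5/2}\|\nabla^\xi u\|_{L^2(M)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=\|\nabla^\xi u\|$. By gauge invariance, only the class of $\xi$ in $M^*$ matters.

For an instanton, the $L^2$ norm $m(s)$ of $u$ on a slice satisfies $|m(s)-m(s')|\le|s-s'|^{1/2}N$. We have $\|u\|_{L^2(|s|\le1)}\le CN$: since $Y$ is compact, a sequence of counterexamples would subconverge, by Rellich's theorem, to a flat factor. Hence
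\[\|u\|_{L^2(|s|\le L)}\le CLN.\]
This gives (b), because $B_L$ covers each point of $X$ at most $O(L^3)$ times. On a slice, the limiting flat connections satisfy $\|\nabla^\xi u\|\ge R\|u\|$, by Fourier series. So the instanton satisfies this inequality with $R/2$ on the slices $|s|\ge L=C'/R$, for a large constant $C'$. Adding the two regions gives $\|u\|\le CN/R$.

For a monopole, the inequalities of Hardy and Kato give $\|u/R\|\le C(N+\|u\|)$. Thus
\[|\xi_0|\,\|u\|\le\|(\phi-i\xi_0)u\|+\|\phi u\|\le C(N+\|u\|),\]
which is (a) for large $|\xi_0|$. For bounded $\xi_0$, a sequence with $\|u\|=1$ and $N\to0$ would subconverge to a flat factor, since the bound on $\|u/R\|$ prevents concentration at $W$. Finally, $\|u\|_{L^2(B_L)}\le CL^2\|u\|$ gives (b).
\end{proof}

Assume that $E$ has no flat factor. Where $\gamma>0$, the operator $\Delta_\xi\colon H^1\to H^{-1}$ has an inverse $G_\xi$. Then $P_\xi=1-D_\xi G_\xi D_\xi^*$ is a smooth family of orthogonal projections onto
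\[\widehat E_\xi=\ker D_\xi^*\subset L^2(M,\C^2\otimes E).\]
The \emph{Nahm transform} is the bundle $\widehat E$ with the connection $Pd$. Since $(\partial_bP)P=-iDG\bar e_bP$, its curvature is
\begin{equation}\label{curv}
\widehat\Omega_{ab}=P[\partial_aP,\partial_bP]P=P(e_a\bar e_b-e_b\bar e_a)GP .
\end{equation}
This form is ASD, and it is $O(\gamma^{-2})$.

For a monopole, $\widehat E$ has finite rank by Lemma \ref{lem:lift}. For an instanton, \emph{the rank of $\widehat E$ is the charge of $E$}. Indeed, making the connection equal to its limits for large $|s|$ changes $D_\xi$ by a compact operator and preserves the Chern--Weil integral. By \cite{APS}, the $L^2$ index is then this integral, corrected by the eta invariants of the two ends. These vanish, because the boundary spectra $\{\pm|\lambda+p-\xi|\}$, with $\lambda\in\Gamma^*$, are symmetric and omit zero.

The group $\Lambda^*$ acts on $\widehat E$ through multiplication by $e^{i\lambda\cdot x}$. The action is smooth, since $e^{i\lambda\cdot x}P_\xi\varphi=P_{\xi+\lambda}e^{i\lambda\cdot x}\varphi$ and the $P_\xi\varphi$ with $\varphi$ of compact support span the fibre. So $\widehat E$ descends to $M^*$. By \eqref{curv} and Lemma \ref{lem:gap}(a), the transform of a monopole is an instanton. The transform of an instanton has $\phi=iPs$ and $|\nabla\phi|=O(R^{-2})$. Integrating radially shows that it is a monopole.

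\subsection{From $\widehat E$ back to $E$: the Green's function}

For $y\in\R^4$, let $K_y$ be the $L^2$ kernel of the operator $D_y^*$ of $\widehat E$. On the open set where $\widehat E$ has $\gamma(y)>0$, these spaces form the double transform.

\begin{proposition}\label{prop:inv}
For all $y\notin Z$ there are isometries $E_y\cong K_y$, equivariant under $\Lambda$. On the open set just described, they are smooth and preserve the connections.
\end{proposition}

\begin{proof}
We work on $\R^4$, through the Bloch transform
\[\varphi_\xi(x)=\int_\Lambda e^{i\xi\cdot(x+\lambda)}\varphi(x+\lambda)\,d\lambda,\qquad\varphi(x)=\int_{M^*}e^{-i\xi\cdot x}\varphi_\xi(x)\,d\xi,\]
with $d\xi$ normalized to make it unitary. It matches $\nabla$ with $\nabla^\xi$, and $ix_a$ with $\partial/\partial\xi_a$. So the $L^2$ sections of $\widehat E$ are the $L^2$ solutions of $D^*\psi=0$ on $\R^4\setminus Z$.

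A spinor with values in $\widehat E$ has a second spinor index. We write it as a $2\times2$ matrix $\Psi=\sum\Psi_ae_a$ with entries in $E$, and let $e_a$ act on the new index through right multiplication by $\bar e_a$. We declare the $e_a$ orthonormal, and identify sections of $E$ with scalar matrices. Then $K_y$ consists of the $L^2$ solutions of
\begin{equation}\label{Ky}
D^*\Psi=0,\qquad P_\xi\sum_a\Bigl(\frac{\partial}{\partial\xi_a}-iy_a\Bigr)\Psi_\xi\,e_a=0.
\end{equation}
Take $y$ as the origin and put $r=|x|$. The only algebra needed is
\begin{equation}\label{fierz}
\sum_a\bar e_a\Psi e_a=4\Psi_0.
\end{equation}

Let $\beta_L$ be a cut-off equal to $1$ on $B_L$, supported in $B_{2L}$, with $|d\beta_L|\le2/L$. If $u\in H^1_\loc$ and $\Delta u=0$ near the compact support of a real Lipschitz function $\eta$, then testing against $\eta^2u$ gives
\begin{equation}\label{cacc}
\|\nabla(\eta u)\|=\|u\,d\eta\|.
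\end{equation}
Taking $\eta=\beta_L$ gives a \emph{Liouville theorem}: if $u\in H^1_\loc(\R^4)$ is harmonic and $\|u\|_{L^2(B_L)}=o(L)$, then $u$ is parallel, and hence zero.

\emph{The Green's function is square integrable at infinity.} Extend $v\in E_y$ to a smooth section $\tilde v$, with compact support off $Z$, that is radially parallel near $y$. Both $\nabla\tilde v$ and $\Delta\tilde v$ vanish at $y$. So
\[\Delta(\tilde v/r^2)=4\pi^2\delta_yv+\varphi,\]
with $\varphi\in L^2$ of compact support. Put $h_\xi=G_\xi\varphi_\xi$. By Lemma \ref{lem:gap}(b),
\[\|\nabla^\xi h_\xi\|^2=\langle\varphi_\xi,h_\xi\rangle=\int_{\R^4}\langle e^{i\xi\cdot x}\varphi,h_\xi\rangle\le C\|\nabla^\xi h_\xi\|.\]
Hence $\|h_\xi\|\le C\gamma^{-1}$, which is square integrable. Thus $h\in L^2(\R^4)$, and integrating the first equality shows that $h\in H^1$. The section $g=\tilde v/r^2-h$ solves $\Delta g=4\pi^2\delta_yv$ and is $L^2$ at infinity. By the Liouville theorem it is the only such section, so the construction is linear in $v$ and equivariant. By \eqref{cacc} with $\eta=(r-1)_+\beta_L$, the section $r\nabla g$ is also $L^2$ at infinity.

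\emph{It defines an element of $K_y$.} Set $f_v=r^2g$ and
\begin{equation}\label{Psi}
\Psi^v=(Df_v)\,\bar\bx/r^2=(Dg)\bar\bx+2g=D(g\bar\bx)-2g .
\end{equation}
The middle expression is $L^2$ at infinity. Near $y$ we have $\Psi^v=(D\tilde v)\bar\bx/r^2-(Dh)\bar\bx-2h$, which is also $L^2$. Applying $D^*$ to $\Psi^v\bx=Df_v$, and using \eqref{fierz} and $\Psi^v_0=r^{-1}\nabla_rf_v$, we get
\begin{equation}\label{key}
(D^*\Psi^v)\,\bx=\Delta f_v+4\Psi^v_0=r^2\Delta g=0
\end{equation}
away from $y$. So $D^*\Psi^v=0$, also across $y$, and $\Psi^v$ is smooth there. As $Df_v=\Psi^v\bx$, the section $f_v=\tilde v-r^2h$ is smooth at $y$, and
\begin{equation}\label{jet}
f_v(y)=v,\qquad\nabla f_v(y)=0.
\end{equation}
(The first equality holds because $h$ is $L^2$ near $y$ and $r^{-2}$ is not.)

Let $\Theta$ come from a smooth $\widehat E$-valued spinor of compact support. Then $D^*\Theta=0$ and $r\Theta\in L^2$, so
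\[\int\langle\Psi^v\bx,\Theta\rangle=\lim_{L\to\infty}\int\langle D(\beta_Lf_v),\Theta\rangle=0,\]
the cut-off error being bounded by the tail of $C\int|g|\,r|\Theta|$. This is the weak form of the second equation in \eqref{Ky}. Hence $\Psi^v\in K_y$.

\emph{Inner products.} Let $v'\in E_{y'}$, for any $y'\notin Z$, have Green's function $g'$. Use the last expression in \eqref{Psi} for $\Psi^{v'}$, then $D^*\Psi^v=0$, then \eqref{key} and Green's formula:
\begin{equation}\label{inner}
\langle\Psi^v,\Psi^{v'}\rangle=-2\lim\int\beta_L\langle\Psi^v_0,g'\rangle=\tfrac12\lim\int\beta_L\langle\Delta f_v,g'\rangle=2\pi^2\langle f_v(y'),v'\rangle.
\end{equation}
The pole contributes nothing to the first step, since $(x-y')g'$ is $W^{1,1}$ near $y'$. The terms containing $d\beta_L$ are bounded by tails of the integral of $|\Psi^v||g'|+|g|\,r|\nabla g'|$, which converges at infinity. Taking $y'=y$ shows that $v\mapsto\Psi^v/(\pi\sqrt2)$ is an isometric embedding.

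\emph{It is onto.} Let $\Psi\in K_y$. Differentiating $D_\xi^*\Psi_\xi=0$ gives $D_\xi^*\partial_a\Psi_\xi=-i\bar e_a\Psi_\xi$. So \eqref{Ky} and \eqref{fierz} give
\begin{equation}\label{potential}
\sum_a(\partial_a\Psi_\xi)e_a=iD_\xi f_\xi,\qquad\text{where } f_\xi=-4G_\xi(\Psi_\xi)_0.
\end{equation}
The norm $\|\nabla^\xi f_\xi\|\le4\gamma^{-1}\|\Psi_\xi\|$ is integrable over $M^*$, by Lemma \ref{lem:gap}(a). By part (b), the integral $f=\int e^{-i\xi\cdot x}f_\xi\,d\xi$ converges in $H^1_\loc$, and $\|f\|_{L^2(B_L)}=O(L^{5/2})$.

Both $X$ and the punctured torus $Y$ have compactly supported cut-offs $\chi\to1$ with $\|d\chi\|_{L^2}\to0$. Multiply \eqref{potential} by $\chi e^{-i\xi\cdot x}$ and integrate by parts in $\xi$. The error is locally bounded in $L^2$ by $C\int|d\chi|\,\|\Psi_\xi\|\to0$, so
\[\Psi\bx=Df.\]
Thus $f$ is smooth at $y$, with $\nabla f(y)=0$. Put $v=f(y)$ and $u=(f-f_v)/r^2$. The computation \eqref{key} shows that $u$ is harmonic away from $y$. By \eqref{jet}, $u$ is bounded and $\nabla u=O(r^{-1})$ near $y$, so $u$ is harmonic there too. Summing over dyadic annuli gives $\|u\|_{L^2(B_L)}=O(L^{1/2})$. By the Liouville theorem $u=0$, and $\Psi=\Psi^v$.

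\emph{Connections.} Projecting the fixed vector $\Psi^v$ onto $K_{y'}$ gives a smooth section of the double transform, whose covariant derivative vanishes at $y'=y$. By \eqref{inner}, this section is $y'\mapsto\Psi^{f_v(y')}$. By \eqref{jet}, the covariant derivative of $f_v$ also vanishes at $y$. As $v$ runs through a basis, these sections give corresponding local frames, and the claim follows.
\end{proof}

The spinor \eqref{Psi} and the formula \eqref{inner} are the unfolded forms of those in \cite{CG,BvB}. For the trivial line bundle on a ball, the decomposition in \eqref{Psi} appears in \cite[Section 3.4]{Li}.

\begin{theorem}\label{thm:involution}
The Nahm transforms are mutually inverse bijections between instantons without flat factors and monopoles without flat factors. They preserve direct sums and irreducibility, and the rank of the monopole is the charge of the instanton.
\end{theorem}

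\begin{proof}
It remains to see that a transform has no flat factor. Let $E$ be an instanton, and split $\widehat E$ into flat factors and a monopole without any. The latter contributes a constant to $\dim K_y$. By Fourier series, a flat factor contributes $2$ for one $y\in X$ and $0$ for the others. Since $\dim K_y$ is the rank of $E$ for all $y$, there are no flat factors, and the double transform is $E$.

Let $F$ be a monopole, and split $\widehat F$ into flat factors and an instanton $E'$ without any. Flat lines on $X$ have no $L^2$ harmonic spinors, so $\widehat{E'}\cong F$ by Proposition \ref{prop:inv}. By the first part, $\widehat F\cong E'$.
\end{proof}

\section{The bottom arrows: spectral, Hecke and Fourier--Mukai transforms}\label{sec:bottom}

The maps in this section are those of \cite{CH}, and the methods are the standard ones of \cite{BNR,Br}.

\subsection{From pairs to sheaves on a curve}

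Put $q_i^+=(0,t_i^+)$ and $q_i^-=(\infty,t_i^-)$. Near $q_i^\pm$, a sheaf $\cK$ as in (V) is cyclic and pure, with reduced restriction to the fibre. It is therefore a line bundle on a smooth branch of $C$, transverse to the fibre. For a subsheaf $\cK'$, let $I^\pm$ index the $q_i^\pm$ in its support, and set
\[\delta_a(\cK')=\chi(\cK')-a(I).\]
The subobjects are the saturated subsheaves. Saturating a subsheaf that is not saturated increases $\delta_a$, so stability may equally be tested on all proper nonzero subsheaves.

Let $\psi\colon\PP^1\times T^*\to T^*$ be the projection. Given a pair, put $\widetilde\cF=\cF\cap\rho^{-1}\cF$ and define $\cK$ by
\begin{equation}\label{spectral}
0\longrightarrow\psi^*\widetilde\cF(-1)\xrightarrow{\ \rho-z\ }\psi^*\cF\longrightarrow\cK\longrightarrow0.
\end{equation}
This resolution makes $\cK$ pure. Its restrictions to $z=0$ and $z=\infty$ are $\cF/\rho\widetilde\cF$ and $\cF/\widetilde\cF$, as (V) requires. Also $\psi_*\cK=\cF$, with $z$ acting as $\rho$.

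Conversely, let $\cK$ be as in (V). Since $t_i^+\ne t_j^-$, its support contains no line $\PP^1\times\{t\}$, and so is finite over $T^*$. The sheaves $\psi_*(\cK(-1))$ and $\psi_*\cK$ are then locally free. The maps $z$ and $1$ between them have cokernels $\bigoplus\C_{t_i^+}$ and $\bigoplus\C_{t_i^-}$, so they define a pair. Evaluation maps the cokernel in \eqref{spectral} to $\cK$. This map is an isomorphism, because it is one after $\psi_*$ and both supports are finite over $T^*$.

On both sides, subobjects correspond to invariant subspaces of the generic fibre of $\cF$. Corresponding subobjects have the same $I^\pm$, and $\chi(\cK')=\deg\cF'$. So $a$-stable pairs correspond bijectively to $a$-stable sheaves.

Twisting $\cK$ by the divisor $mq_i^\pm$ of $C$ adds $m$ to $\chi(\cK')$ when $i\in I^\pm$, and changes nothing otherwise. It therefore preserves stability, provided that $a_i^\pm$ is replaced by $a_i^\pm\pm m$. If $\fK$ is the sheaf of $(\fF,\rho)$, the Hecke transform
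\begin{equation}\label{hecke}
\cK=\fK\Bigl(\sum_i(\lfloor\theta_i^+\rfloor+1)q_i^+-\sum_i\lfloor\theta_i^-\rfloor q_i^-\Bigr)
\end{equation}
thus gives bijections between the stable objects in (III), (IV) and (V).

\subsection{From sheaves on a curve to bundles on $\PP^1\times T$}

Let $\cP$ be the Poincar\'e bundle, with restrictions $L_t$ to $T\times\{t\}$ and $\cP_w$ to $\{w\}\times T^*$. Let $\Phi$ be the derived transform with kernel $\cP$, relative to $\PP^1$, from $\PP^1\times T^*$ to $\PP^1\times T$. Let $\check\Phi$ be the transform in the other direction, with kernel $\cP^{-1}$. Superscripts denote cohomology sheaves. Mukai's theorem \cite{Mu,Br} says that $\check\Phi\Phi$ and $\Phi\check\Phi$ are both the shift $[-1]$. The transforms commute with restriction to the fibres over $\PP^1$.

For a point $x=(z,w)$, the sheaf $N_x=\check\Phi\C_x$ is the degree zero line bundle $\cP_w^{-1}$ on $\{z\}\times T^*$, and $\Ext^j(\Phi\cK,\C_x)=\Ext^{j+1}(\cK,N_x)$. The complex $\Phi\cK$ is a vector bundle exactly when these groups vanish for $j\neq0$. By Serre duality, the condition is
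\begin{equation}\label{hom}
\Hom(\cK,N_x)=\Hom(N_x,\cK)=0\quad\text{for all }x.
\end{equation}
If $\cE$ is as in (VI), then $\check\Phi\cE$ is locally a two-term complex of bundles, exact at a general point of $z=0$. So $\check\Phi\cE=\cK[-1]$ with $\cK$ pure of dimension one. By Riemann--Roch, its degree over $T^*$ is $-\chi(\cE\otimes L_t^{-1})=c_2(\cE)$. Hence $\Phi$ is a bijection from the sheaves in (V) satisfying \eqref{hom} to the bundles in (VI).

Near $z=0$ and $z=\infty$, the branches of $C$ split $\cE$ into line bundles $\cL_i^\pm$, which are distinct and of degree zero on each fibre. A subsheaf $\cE'$ of degree zero on the general fibre therefore agrees generically, near each end, with a partial sum $\bigoplus_{i\in I^\pm}\cL_i^\pm$. With $d$ denoting the degree along $\PP^1$, set
\[\delta_\theta(\cE')=d(\cE')-\theta(I).\]
The subobjects of $\cE$ are the saturated subsheaves of this kind. Saturation does not decrease $\delta_\theta$.

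\begin{proposition}\label{prop:FM}
The transform $\Phi$ is a bijection from the $\widehat\theta$-stable sheaves in \textup{(V)} to the $\theta$-stable bundles in \textup{(VI)}.
\end{proposition}

\begin{proof}
A stable $\cK$ satisfies \eqref{hom}. Indeed, a nonzero map in either direction requires $z\ne0,\infty$. A nonzero map $N_x\to\cK$ is injective by purity, and its image has $\delta=0$. A nonzero map $\cK\to N_x$ has image with $\chi\le0$, so its kernel has $\delta\ge0$.

Now assume \eqref{hom} and put $\cE=\Phi\cK$. For $\cK'\subset\cK$, the derived direct image of $\cK'\otimes\cP_w$ on $\PP^1$ has rank $|I^+|$ and Euler characteristic $\chi(\cK')$. Its degree is $\chi(\cK')-|I^+|$, whence
\begin{equation}\label{degrees}
\delta_{\widehat\theta}(\cK')=\delta_\theta(\Phi^0\cK')-d(\Phi^1\cK').
\end{equation}
In particular $\delta_{\widehat\theta}(\cK)=\delta_\theta(\cE)$. The sheaf $\Phi^1\cK'$ is supported on finitely many fibres. So $d(\Phi^1\cK')\ge0$, with equality only if it has finite length.

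Suppose that $\cK$ is stable, and let $\cE'$ be a proper nonzero subobject. The sheaves $\check\Phi^0\cE'$ and $\check\Phi^0(\cE/\cE')$ are torsion free of rank zero, so they vanish. Hence $\cK'=\check\Phi^1\cE'$ is a subsheaf of $\cK$ with $\Phi\cK'=\cE'$, and \eqref{degrees} gives $\delta_\theta(\cE')<0$.

Suppose that $\cE$ is stable. Then \eqref{degrees} gives $\delta_{\widehat\theta}(\cK')\le0$. Equality forces $\Phi^1\cK'$ to have finite length, and $\Phi^0\cK'$ to be zero or of finite colength in $\cE$. In the first case $\cK'=\check\Phi\Phi^1\cK'$ is a successive extension of sheaves $N_x$, so $\cK'=0$ by \eqref{hom}. In the second case $\Phi(\cK/\cK')$ is a sheaf of finite length, so $\check\Phi$ takes it to a sheaf in degree zero. That sheaf is $(\cK/\cK')[-1]$, so $\cK'=\cK$.
\end{proof}

With the normalization $\sum\theta_i^+=\sum\theta_i^-$ of \cite{CH}, the condition $\delta=0$ gives the degrees stated there:
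\[\deg\fF=\sum_i(\lfloor\theta_i^-\rfloor-\lfloor\theta_i^+\rfloor),\qquad\deg\cF=\chi(\cK)=n,\qquad c_1(\cE)=0.\]
We do not impose this normalization, because direct summands need not inherit it.

\section{The right arrow: boundary data and holomorphic extension}\label{sec:right}

\subsection{From $F$ to $E$: cohomology}

Let $F$ be a monopole on $Y\setminus\{p_i^\pm\}$ without flat factors, with arbitrary weights for now. Its monodromy $(\fF,\rho)$ still defines a sheaf $\fK$ by \eqref{spectral}. The parameter of the transform is now $x=(s,\mu,w)\in X$, and $\db_x$ is the operator \eqref{dbar} twisted by $x$. The twist replaces $\fF$ by $\fF\otimes\cP_w$. It multiplies the transport by $z^{-\theta}$, and so replaces $\rho$ by $z^{-1}\rho$. As in \cite[Chapter 3]{DK} and \cite{CK}, we describe harmonic spinors by cohomology.

\begin{proposition}\label{prop:coh}
Over the part of $X$ where $\Phi\fK$ is a vector bundle, it is holomorphically isomorphic to $\widehat F$.
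\end{proposition}

\begin{proof}
Let $\cA^j$ be the sheaf on $Y$ of $F$-valued $(0,j)$-forms that are smooth off the $p_i^\pm$ and have smooth lifts. These sheaves are fine. By the Dolbeault lemma, averaged over $S^1$, they resolve $\cO_x=\ker\db_x\subset\cA^0$.

\emph{Hodge theory.} A closed $\alpha\in\cA^1(Y)$ is $L^2$, and $\alpha-P_x\alpha=\db_xu$ with $u\in H^1$. The lift of $u$ is $L^2$ by Hardy's inequality, and its $\db_x$ is smooth, so $u\in\cA^0(Y)$. Conversely, any $u\in\cA^0(Y)$ is bounded, and cutting it off near the singular points shows that $P_x\db_xu=0$. With Lemma \ref{lem:lift}, we see that $P_x$ induces an isomorphism $H^1(Y,\cO_x)\cong\widehat F_x$.

\emph{Cutting the circle.} By \eqref{spectral}, the fibre of $\Phi\fK$ at $x$ is the first cohomology of the following complex. Its elements of degree $j$ are pairs $(\sigma,\tau)$ of forms on $T^*$, where $\sigma$ has type $(0,j)$ and values in $\widetilde\fF\otimes\cP_w$, and $\tau$ has type $(0,j-1)$ and values in $\fF\otimes\cP_w$. Its differential is
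\[(\sigma,\tau)\mapsto\bigl(\db\sigma,\ (\rho-z)\sigma-\db\tau\bigr).\]
Extend $\sigma$ and $\tau$ in $\theta$ by the twisted transport. Let $\kappa(\theta)$ be a smooth function equal to $0$ for $\theta\le-\epsilon$ and to $1$ for $\theta\ge0$, with $\epsilon$ small. Summing
\begin{equation}\label{J}
J(\sigma,\tau)=\db\kappa\wedge\tau-z\bigl(\kappa(\theta)-\kappa(\theta-1)\bigr)\sigma
\end{equation}
over the integer translates of $\theta$ gives a section of $\cA^j$. Since one turn of the circle takes $\sigma$ to $z^{-1}\rho\sigma$, the map $J$ commutes with the differentials.

It is a map of complexes of fine sheaves on $T^*$, so it suffices to check that it is a quasi-isomorphism on stalks. At $t$, the cohomology of the source is the kernel and cokernel of $\rho-z$, and that of the target is $H^*(S^1\times\{t\},\cO_x)$. On this circle, $\cO_x$ is locally constant off at most one point. By Hartogs' theorem on the lift, its stalk at that point consists of the germs that are holomorphic on both sides. On the circle cut open at $\theta=0$, it therefore has sections $(\widetilde\fF\otimes\cP_w)_t$ and no higher cohomology. By Mayer--Vietoris, the cohomology of the circle is also the kernel and cokernel of $\rho-z$, with representatives $\sigma$ and $\db\kappa\wedge\tau$. So $J$ is a quasi-isomorphism.

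The resulting isomorphism $P_xJ$ respects the action of $\Gamma$. The map $J$ and the operator $\db_x$ depend holomorphically on $x$. For a holomorphic family of cocycles $\alpha$, the antiholomorphic derivatives of $P_x\alpha=\alpha-\db_xu$ are therefore $\db_x$-exact, and are killed by $P_x$. So $P_xJ$ is holomorphic.
\end{proof}

\subsection{From $F$ to $E$: limits and growth}

\begin{proposition}\label{prop:match}
The Nahm transform is a bijection between \textup{(I)} and \textup{(II)}.
\end{proposition}

\begin{proof}
Keep $F$ as above. Let $m^+(p)$ be the sum of its positive weights at $p$, and $-m^-(p)$ the sum of its negative weights. We claim that, as divisors on $T^*$,
\begin{equation}\label{match}
\sum_{\text{limit points $q$ of $\widehat F$ at }\pm\infty}[t(q)]=\sum_pm^\pm(p)\,[t(p)].
\end{equation}
Let $C_z$ be the divisor of the determinant of $\rho-z\colon\widetilde\fF\to\fF$. By Theorem \ref{thm:local}, it tends to the right side of \eqref{match} as $s\to\pm\infty$. For large $|s|$, the restriction of $\fK$ to $\{z\}\times T^*$ has finite length and divisor $C_z$. So $\Phi\fK$ is a bundle there, and by Proposition \ref{prop:coh} the restriction of $\widehat F$ to $\{z\}\times T$ is a successive extension of the $L_t$ with $t\in C_z$.

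Thus $C_z$ is the divisor of the determinant of the holomorphic Fredholm family $\db$ on $\widehat F|_{\{z\}\times T}\otimes L_t^{-1}$. Locally in $t$, this is the determinant of a finite matrix that depends continuously on the connection. The connections converge uniformly to the flat limits. By Hurwitz's theorem, $C_z$ also tends to the left side of \eqref{match}.

Let $E$ be as in (I). It has no flat factor, since its two limits share no summand. Apply \eqref{match} to $F=\widehat E$, for which $\widehat F=E$. The $t_i^\pm$ are distinct, so the weights at $p_i^\pm$ are $(\pm1,0,\dots,0)$.

Let $F$ be as in (II). By \eqref{match}, the instanton $E=\widehat F$ has rank $n$, with one limit point at $\pm\infty$ over each $t_i^\pm$. Now $F=\widehat E$ is smooth away from the limit points, while its Higgs field is unbounded at each $p_i^\pm$. So the limit points are the $p_i^\pm$. Theorem \ref{thm:involution} does the rest.
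\end{proof}

Taking degrees in \eqref{match} recovers a case of Yoshino's index formula \cite{Y2}. It remains to describe the right arrow of \eqref{diagram} in terms of the instanton alone.

\begin{proposition}\label{prop:growth}
Let $F$ in \textup{(II)} be irreducible, let $E=\widehat F$, and let $\cE$ be obtained from $F$ along the bottom of \eqref{diagram}. Then $\cE|_X\cong(E,\db)$. For fixed $w$, a local generator $\ell_i^\pm$ of $\cL_i^\pm$ satisfies
\begin{equation}\label{growth}
\log|\ell_i^\pm|=\theta_i^\pm s+o(|s|)\quad\text{as }s\to\pm\infty.
\end{equation}
\end{proposition}

The splitting into the $\cL_i^\pm$ near the ends is determined by $(E,\db)$, so these rates determine the extension $\cE$. They are the rates that define it in \cite{CH}.

\begin{proof}
The twist \eqref{hecke} changes nothing over $X$, so the first claim follows from Theorem \ref{thm:KH} and Propositions \ref{prop:FM} and \ref{prop:coh}. A twist by $mq_i^\pm$ multiplies $\ell_i^\pm$ by $z^{\mp m}$, which changes both sides of \eqref{growth} equally. We may therefore take $\cK=\fK$, so that $\theta_i^+=\widetilde\theta_i^+-1$ and $\theta_i^-=\widetilde\theta_i^-$.

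Choose a section $\tau$ of $\fF\otimes\cP_w$, supported in a small disc about $t_i^\pm$, that is holomorphic near the centre and generates $\fK\otimes\cP_w$ at $q_i^\pm$. With $\sigma=(\rho-z)^{-1}\db\tau$, the cocycle $(\sigma,\tau)$ represents a generator $\ell_i^\pm$. Here $\sigma=O(1)$ as $z\to0$, and $z\sigma=O(1)$ as $z\to\infty$.

The only singularity over the disc is $p_i^\pm$. So in \eqref{J} we may replace $\kappa$ by $\kappa_c(\theta)=\kappa(\theta-c)$, for any $c\in(\widetilde\theta_i^\pm-1,\widetilde\theta_i^\pm)$ and small $\epsilon$. This changes $J$ by the exact form $\db_x((\kappa_c-\kappa)\tau)$. The twisted transport has size $O(e^{s\theta})$ and $P_x$ does not increase norms, so $|\ell_i^\pm|\le Ce^{cs+\epsilon|s|}$. Letting $c\to\theta_i^\pm$ and $\epsilon\to0$ gives the upper bound in \eqref{growth}.

The line bundle $\det E$ is flat, since its curvature is harmonic and decays. Because $\delta_\theta(\cE)=0$, the degree of $\det\cE$ on $\PP^1\times\{w\}$ is $\sum\theta_i^+-\sum\theta_i^-$. Let $\omega$ be a meromorphic section on this line whose divisor is supported at $\infty$. The function $\log|\omega|-s\sum\theta_i^+$ is harmonic on $\R\times S^1$. By the upper bounds it is at most $o(|s|)$ at both ends, so it is constant. Thus $\log|\ell_1^\pm\wedge\dots\wedge\ell_n^\pm|=s\sum\theta_i^\pm+O(1)$. Since $|\ell_1^\pm\wedge\dots\wedge\ell_n^\pm|\le\prod_i|\ell_i^\pm|$, each upper bound is an equality.
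\end{proof}

We have now been around the whole diagram.

\begin{theorem}[Charbonneau--Hurtubise]\label{thm:main}
The arrows of \eqref{diagram} are bijections between the isomorphism classes of irreducible objects in \textup{(I)} and \textup{(II)} and of stable objects in \textup{(III)--(VI)}. The top arrow is the Nahm transform in either direction, the right arrow is the extension of $(E,\db)$ given by \eqref{growth}, and the diagram commutes.

The same holds for all objects in \textup{(I)} and \textup{(II)}, if in \textup{(III)--(VI)} one takes the direct sums of stable objects, each of which carries some of the points $t_i^\pm$.
\end{theorem}

\begin{proof}
The top arrow is Proposition \ref{prop:match}, and it preserves irreducibility by Theorem \ref{thm:involution}. The left arrow is Theorem \ref{thm:KH}, and the bottom arrows are the bijections of Section \ref{sec:bottom}. By Proposition \ref{prop:growth}, their composite is the right arrow.

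A general object in (I) or (II) is a sum of irreducible ones, which share out the points $p_i^\pm$. Each summand receives the same positive number of points of each sign. All the arrows preserve direct sums, and decompositions into irreducible or stable summands are unique up to isomorphism. The last statement follows by applying the first to each summand.
\end{proof}

\end{document}
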